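# Overtwisted curl eigenfields from Rodrigues' formula and Rolle's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peralta-Salas and Slobodeanu determined which eigenvalues of curl on the round 3-sphere have a nowhere vanishing eigenfield. They constructed an overtwisted one for every eigenvalue $2m$ with $|m|\ge2$, and computed its Hopf invariant. We give a short, self-contained proof of their theorem. The eigenforms are given by a Rodrigues formula, Rolle's theorem produces an overtwisted disc, and the Hopf invariant is read off from two endpoint values. We also prove their companion theorem on the flat 3-torus, with explicit overtwisted examples.

## 1. Introduction

We identify vector fields and 1-forms using the metric. A *curl eigenform* on an oriented Riemannian 3-manifold is a 1-form $\alpha$ with $*d\alpha=\lambda\alpha$ for a constant $\lambda$. It satisfies $\alpha\wedge d\alpha=\lambda|\alpha|^2\,\mathrm{vol}$. So if $\lambda\ne0$ and $\alpha$ has no zeros, then $\ker\alpha$ is a contact structure. This structure is *overtwisted* if there is an embedded closed disc $D$ with $T_pD=\ker\alpha_p$ for all $p\in\partial D$. Otherwise it is *tight*.

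Give $S^3\subset\mathbb C^2$ the round metric and the boundary orientation. Write its points as unit quaternions $q=z_1+z_2j$. The normalized components of a nowhere vanishing field $V$ in the frame $(iq,jq,kq)$ form the *Gauss map*
$$\gamma:S^3\to S^2,\qquad \gamma(q)=V(q)\,\bar q/|V(q)|.$$
The *Hopf invariant* $H$ of $V$, or of the dual form or its kernel, is the Hopf invariant of $\gamma$. It is constant along homotopies of nowhere vanishing fields. These are the conventions of [PS], whose main theorem is the following.

**Theorem 1** (Peralta-Salas–Slobodeanu [PS, Theorem 2]).

(a) *Every nowhere vanishing curl eigenform on $S^3$ has eigenvalue $2m$ for some nonzero integer $m$.*

(b) *For every integer $m$ with $|m|\ge2$ there is a nowhere vanishing curl eigenform $\alpha_m$ with eigenvalue $2m$ such that $\ker\alpha_m$ is overtwisted and*
$$H(\alpha_m)=\frac{\operatorname{sign}(m)(-1)^{m+1}-1}{2}.$$

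In particular, the contact sphere theorem of Etnyre, Komendarczyk and Massot [EKM] does not extend to weakly compatible metrics.

### Previous proofs

The proof of (b) in [PS] starts from a torus-invariant ansatz of Khesin, Kuksin and Peralta-Salas [KKP]. It then uses the theory of Jacobi polynomials and Giroux's tightness criterion for circle-invariant contact structures [Gi1].

A second construction, suggested by Komendarczyk, appears in [PS, §6.1]. It also relies on Giroux's criterion, and its Hopf invariants are not computed there. Hopf invariants of circle-invariant forms can be obtained from a general theory of Lutz; see [GHS, §5].

Part (a) is proved in [PS] using spherical harmonics and the Borsuk–Ulam theorem. Dowker [D] rederived it by angular momentum theory.

### What is new

The contribution is an elementary proof of (b). Each stage of the original argument is replaced as follows.

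| Stage | In [PS] | Here |
|---|---|---|
| Eigenvalue equation | Hypergeometric equation and Jacobi polynomials | Leibniz's rule |
| No zeros | Interlacing of zeros of orthogonal polynomials | Uniqueness for a linear ODE |
| Overtwistedness | Giroux's criterion, interlacing, and separate checks for $m=2,3,4$ | An explicit disc, from one use of Rolle's theorem |
| Homotopy class | A homotopy built from Jacobi polynomials, and Turán's inequality | Linear interpolation plus the term $t(1-t)\,d\lvert z_2\rvert^2$ |

The proof uses no theorem of contact topology and no result about special functions. I know of no earlier proof of (b) with this property. It is given in Section 2.

Section 3 proves (a). The mechanism there is the Borsuk–Ulam argument of [PS], and I claim no novelty for it. The harmonicity that it requires is proved directly.

Section 4 proves the torus theorem of [PS] and is independent of the rest. Its overtwisted part gets a new proof, which yields the explicit eigenvalues $n\sqrt5$ for all integers $n\ne0$.

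## 2. Proof of Theorem 1(b)

Write $z_k=x_k+iy_k$ and $u=|z_2|^2$, so that
$$(z_1,z_2)=\big(\sqrt{1-u}\,e^{i\phi_1},\ \sqrt u\,e^{i\phi_2}\big).$$
Then $(\phi_1,u,\phi_2)$ are coordinates away from the pair of circles $L=\{u=0\}\cup\{u=1\}$. The forms
$$\mu_1=x_1dy_1-y_1dx_1=(1-u)\,d\phi_1,\qquad \mu_2=x_2dy_2-y_2dx_2=u\,d\phi_2$$
are smooth on $S^3$, and $\mu_k$ vanishes where $z_k=0$. The unit forms $\eta_{\pm1}=\mu_1\pm\mu_2$ are dual to the Hopf field $iq$ and the anti-Hopf field $qi$, respectively.

Fix an integer $m\neq0$. Put $n=|m|$ and $\varepsilon=\operatorname{sign}(m)(-1)^{m+1}$, and let
$$A=u^{n-1}(1-u)^n,\qquad B=u^n(1-u)^{n-1}.$$
Imitating Rodrigues' formula, define
$$\boxed{\ \alpha_m=a(u)\,d\phi_1+\operatorname{sign}(m)\,b(u)\,d\phi_2,\qquad a=\frac{A^{(n-1)}}{(n-1)!},\quad b=\frac{B^{(n-1)}}{(n-1)!}.\ }$$

The Taylor coefficients of $A$ and $B$ of order $n-1$ at the endpoints are
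$$a(0)=1,\qquad a(1)=0,\qquad b(0)=0,\qquad b(1)=(-1)^{n-1}.$$
So $a/(1-u)$ and $b/u$ are polynomials. Hence
$$\alpha_m=\frac a{1-u}\,\mu_1+\operatorname{sign}(m)\,\frac bu\,\mu_2$$
is smooth on $S^3$, and
$$\alpha_m=\eta_\varepsilon\quad\text{at every point of }L.\tag{1}$$

**Step 1: $\alpha_m$ has eigenvalue $2m$.** The orientation-reversing isometry $(z_1,z_2)\mapsto(z_1,\bar z_2)$ exchanges $\alpha_n$ and $\alpha_{-n}$, so it suffices to treat $m=n$. By continuity we may work off $L$. There
$$\sqrt{1-u}\,d\phi_1,\qquad \frac{du}{2\sqrt{u(1-u)}},\qquad \sqrt u\,d\phi_2$$
is a positive orthonormal coframe. Therefore
$$d\alpha_n=du\wedge(a'\,d\phi_1+b'\,d\phi_2),\qquad *\alpha_n=\frac12\,du\wedge\Big(-\frac bu\,d\phi_1+\frac a{1-u}\,d\phi_2\Big).$$
The equation $d\alpha_n=2n*\alpha_n$ thus reads
$$u\,a'=-n\,b,\qquad (1-u)\,b'=n\,a.\tag{2}$$
Directly from the definitions of $A$ and $B$,
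$$uA'-(n-1)A=-nB,\qquad (1-u)B'+(n-1)B=nA.$$
Differentiate these identities $n-1$ times. By Leibniz's rule the left sides become $uA^{(n)}$ and $(1-u)B^{(n)}$. Dividing by $(n-1)!$ gives (2).

**Step 2: $\alpha_m$ has no zeros.** On $L$ this follows from (1). On $0<u<1$, the pair $(a,b)$ is a nonzero solution of the nonsingular linear system (2). By uniqueness, $a$ and $b$ have no common zero there.

**Step 3: $\ker\alpha_m$ is overtwisted if $n\ge2$.** The polynomial $B$ vanishes to order at least $n-1$ at both $0$ and $1$. So $B^{(n-2)}$ vanishes at both points, and Rolle's theorem gives $u_0\in(0,1)$ with $b(u_0)=0$. The embedded disc
$$D=\big\{\big(\sqrt{1-|w|^2},\,w\big):w\in\mathbb C,\ |w|^2\le u_0\big\}$$
lies in $\{\phi_1=0\}$. At each $p\in\partial D$ we have $\alpha_m=a(u_0)\,d\phi_1\neq0$. Hence $T_pD=\ker d\phi_1=\ker\alpha_m$ at $p$.

**Step 4: the Hopf invariant.** Consider the smooth forms
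$$\beta_t=(1-t)\,\alpha_m+t\,\eta_\varepsilon+t(1-t)\,du,\qquad 0\le t\le1.$$
On $L$ the function $u$ is extremal, so $du=0$, and (1) gives $\beta_t=\eta_\varepsilon\ne0$. Off $L$ we have $\beta_t(\partial_u)=t(1-t)\neq0$ for $0<t<1$. The end forms $\alpha_m$ and $\eta_\varepsilon$ have no zeros either. Thus
$$H(\alpha_m)=H(\eta_\varepsilon).$$
(The radial term is borrowed from the standard proof that a full Lutz twist preserves the homotopy class of a plane field; see [Ge, §4.5].)

It remains to recall the classical values $H(\eta_1)=0$ and $H(\eta_{-1})=-1$. We check them to fix the sign. The Gauss map of $iq$ is constant, so $H(\eta_1)=0$. For $\eta_{-1}$ we use Whitehead's formula [W], as in [PS]: if $\Omega$ is the area form of the unit sphere and $\gamma^*\Omega=d\sigma$, then
$$H=\frac1{16\pi^2}\int_{S^3}\sigma\wedge d\sigma.$$
The Gauss map of $qi$ is $qi\bar q=(1-2u)\,i-2iz_1z_2\,j$. It has height $1-2u$ and longitude $\phi_1+\phi_2-\pi/2$. So $\gamma^*\Omega=\pm2\,du\wedge(d\phi_1+d\phi_2)$, and we may take $\sigma=\mp2\eta_{-1}$. By Step 1, the unit form $\eta_{-1}=\alpha_{-1}$ has eigenvalue $-2$. Since $S^3$ has volume $2\pi^2$,
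$$H(\eta_{-1})=\frac{4\cdot(-2)\cdot2\pi^2}{16\pi^2}=-1.$$
Therefore $H(\alpha_m)=(\varepsilon-1)/2$, as claimed. $\square$

**Example.** We have $\alpha_2=(1-3u)\mu_1+(2-3u)\mu_2$. Its overtwisted disc is $\{z_1>0,\ |z_2|^2\le 2/3\}$.

**Remark.** Comparing coefficients shows that a polynomial solution of (2) is determined by $a(0)$. The fields of [PS] also come from polynomial solutions of (2). They are therefore constant multiples of the duals of the $\alpha_m$, so we have proved the theorem for the same contact structures.

## 3. Proof of Theorem 1(a)

We use two textbook facts.

- A harmonic function on $\mathbb R^4\setminus\{0\}$ that is $o(|x|^{-2})$ as $x\to0$ extends harmonically across $0$ (see [F, Chapter 2]).
- Every continuous odd map $S^3\to\mathbb R^3$ has a zero (Borsuk–Ulam).

Let $*d\alpha=\lambda\alpha$, with $\alpha$ nowhere zero. If $\lambda=0$, then $\alpha$ is the differential of a function on $S^3$ and vanishes at a maximum of that function. So $\lambda\ne0$, and after a reflection we may assume $\lambda>0$.

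We make the classical passage to self-dual forms on the cone. View $\mathbb R^4\setminus\{0\}$ as $(0,\infty)\times S^3$ with metric $dr^2+r^2g_{S^3}$. Its Hodge star exchanges $dr\wedge\alpha$ and $r*\alpha$, where $*$ still denotes the star of $S^3$. Hence
$$\omega=d(r^\lambda\alpha)=\lambda r^{\lambda-1}\,(dr\wedge\alpha+r*\alpha)$$
is closed, self-dual and nowhere zero. In particular it is also coclosed, so its Cartesian coefficients are harmonic.

Expand $\omega$ in a basis of the three-dimensional space of constant self-dual 2-forms. The coefficients form a nowhere vanishing map
$$F:\mathbb R^4\setminus\{0\}\to\mathbb R^3$$
whose components are harmonic and homogeneous of degree $\lambda-2>-2$. By the first fact, $F$ extends smoothly across $0$. By Taylor's theorem, a homogeneous map that is smooth at $0$ is a polynomial. Thus $\lambda-2$ is a nonnegative integer, and $F(-x)=(-1)^\lambda F(x)$. Since $F$ has no zero on $S^3$, the second fact forces $\lambda$ to be even. $\square$

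This completes the proof of Theorem 1.

## 4. The flat torus

Let $T^3=\mathbb R^3/(2\pi\mathbb Z)^3$, with coordinates $(x,y,z)$. The following is [PS, Theorem 3], with explicit eigenvalues in place of an unspecified infinite sequence in part (b).

**Theorem 2.**

(a) *Every nonzero eigenvalue of curl on $T^3$ has a nowhere vanishing eigenfield that is homotopic to a constant field and defines a tight contact structure. Every tight coorientable contact structure on $T^3$ is contactomorphic to one of these.*

(b) *For every integer $n\ne0$ there is a nowhere vanishing eigenfield with eigenvalue $n\sqrt5$ that defines an overtwisted contact structure.*

In [PS], the overtwisted examples come from an inverse localization theorem for Laplace eigenfunctions, parametric transversality, Thom's isotopy theorem and Giroux's criterion. We keep their ansatz, which is taken from [Ko]. We replace those four tools by one trigonometric polynomial and the intermediate value theorem. Closing up the Legendrian lift of a curve in the base is a familiar device for circle-invariant contact structures; compare [Gi1].

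**Proof of (b).** For a parameter $\kappa\geq1$, put
$$f=\cos x\cos2y+\kappa\cos2x\cos y,\qquad \alpha=f_y\,dx-f_x\,dy+\sqrt5\,f\,dz.$$
Since $f_{xx}+f_{yy}=-5f$, we have $*d\alpha=\sqrt5\,\alpha$.

*The form $\alpha$ has no zeros if $\kappa>1$.* At a zero we would have $f=f_x=f_y=0$. The equations $f=-f_x=0$ are linear in the nonzero vector $(\cos2y,\ \kappa\cos y)$. So their determinant
$$2\cos x\sin2x-\sin x\cos2x=\sin x\,(1+2\cos^2x)$$
vanishes, and $\sin x=0$. In the same way, $f=f_y=0$ gives $\sin y=0$. But then $f=\pm1\pm\kappa\ne0$.

*The structure is overtwisted if $\kappa>1$ is close to $1$.* Put $S=\cos x+\cos y$ and $P=\cos x\cos y$. The only critical point of $S$ in $\{S>0\}\subset T^2$ is a nondegenerate maximum. So the sets
$$D_c=\{S\ge c\},\qquad \tfrac12\le c\le1,$$
form a smooth family of closed discs. The field $N=-\nabla S$ is an outward normal along $\partial D_c$. On this curve we have
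$$c-1\le P\le c^2/4,$$
because $(1-\cos x)(1-\cos y)\ge0$ and $(\cos x-\cos y)^2\ge0$.

First take $\kappa=1$. Then $f=S(2P-1)$ is negative on the annulus $\{\frac12\le S\le1\}$. The derivatives along $N$ are $N(S)=S^2-2P-2$ and $N(P)=S(P-1)$, so
$$N(f)=S^2(4P-3)+2-2P-4P^2.$$
Consequently
$$N(f)=-1+2P-4P^2<0\ \text{ on }\partial D_1,\qquad N(f)=\tfrac54-P-4P^2>0\ \text{ on }\partial D_{1/2}.$$
By compactness, these signs of $f$ and $N(f)$ persist for $\kappa>1$ close to $1$. Fix such a $\kappa$.

Over the annulus we have $\ker\alpha=\ker(dz-\theta)$, where
$$\theta=\frac{f_x\,dy-f_y\,dx}{\sqrt5\,f}.$$
Let $\nu=N/|N|$. The integral
$$\oint_{\partial D_c}\theta=\oint_{\partial D_c}\frac{\partial_\nu f}{\sqrt5\,f}\,ds$$
is positive for $c=1$ and negative for $c=\frac12$. So it vanishes for some intermediate $c$.

For this $c$, the restriction of $\theta$ to the circle $\partial D_c$ has a primitive. Extend it to a smooth function $h:D_c\to\mathbb R$ with $\partial_\nu h=\theta(\nu)$ on the boundary. Then $dh=\theta$ at every boundary point. The graph $\{z=h(x,y)\bmod 2\pi\}$ is therefore an embedded disc whose tangent plane along its boundary is $\ker(dz-\theta)=\ker\alpha$.

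Finally, pull $\alpha$ back by the covering $p\mapsto np$ of $T^3$. The result is a nowhere vanishing eigenform with eigenvalue $n\sqrt5$, and the overtwisted disc lifts. $\square$

**Proof of (a).** This is the argument of [PS], included for completeness. Like theirs, it uses two classical theorems.

- The contact structure $\ker(dw-v\,d\tau)$ on $\mathbb R^3$ is tight (Bennequin [B]).
- Every tight coorientable contact structure on $T^3$ is contactomorphic to $\ker(\sin nz\,dx+\cos nz\,dy)$ for some integer $n\ge1$ (Kanda [Ka], Giroux [Gi2]).

The components of an eigenfield with eigenvalue $\lambda\ne0$ are Laplace eigenfunctions with eigenvalue $\lambda^2$. Hence $|\lambda|=|k|$ for some $k\in\mathbb Z^3$. Choose positively oriented orthonormal linear coordinates $(X,Y,Z)$ on $\mathbb R^3$ such that $\tau:=\lambda Z$ equals $k\cdot(x,y,z)$. The unit form
$$\beta=\sin\tau\,dX+\cos\tau\,dY$$
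descends to $T^3$ and satisfies $*d\beta=\lambda\beta$. Its dual field takes values in a great circle of $S^2$, so it is homotopic to a constant field.

On $\mathbb R^3$, take the global coordinates
$$w=X\sin\tau+Y\cos\tau,\qquad v=X\cos\tau-Y\sin\tau,\qquad \tau.$$
In them $\beta=dw-v\,d\tau$. An overtwisted disc in $T^3$ would lift to $\mathbb R^3$, contradicting Bennequin's theorem. So $\ker\beta$ is tight. The choices $k=(0,0,n)$, $\lambda=n$ and $(X,Y,Z)=(x,y,z)$ give all the Kanda–Giroux models. $\square$
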